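\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\renewcommand{\div}{\mathop{\rm div}\nolimits}

\title[Concentrated vortex filaments]{Time evolution of concentrated vortex filaments without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Incompressible Euler flow, vortex filament conjecture, binormal curvature flow, vorticity direction.}
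\subjclass{76B47, 35Q31.}

\begin{document}

\begin{abstract}
We consider an ideal fluid in $\bb R^3$ whose vorticity is initially supported in $N$ disjoint tubes of thickness $\eps$ around arbitrary smooth closed curves, with circulations of order $|\log\eps|^{-1}$. No symmetry and no core profile are prescribed. We prove that the tubes stay thin and move by binormal curvature, up to an error of order $|\log\eps|^{-1/2}$, as long as the vorticity is amplified by a bounded factor and its direction remains Lipschitz. Concentration at positive times, which is a hypothesis in the theorem of Jerrard and Seis, is here a conclusion. We also treat general weak solutions of the Euler and Navier--Stokes equations with bounded circulation density and no loss of energy to scales below the core. For these we show that the binormal law holds if and only if the vortex lines do not lengthen, and if and only if the vorticity direction is asymptotically smooth in mean square.
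\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:1}

This paper concerns the motion of thin vortex tubes of arbitrary shape in an incompressible fluid filling $\bb R^3$. Since Da Rios \cite{DaR}, it is expected that a tube of thickness $\eps$ and circulation $a/|\log\eps|$ stays thin, and that as $\eps\to0$ its axis moves along the binormal with speed $a/4\pi$ times the curvature. This is the local induction approximation. The assertion that it holds for solutions of the Euler equations is the \emph{vortex filament conjecture}; see \cite{DMV} for a recent survey.

For general initial data the conjecture has been proved under a symmetry assumption. One axisymmetric ring without swirl was treated in \cite{BCM00}, and for all times in \cite{GJZ}. Several rings were treated in \cite{BuM} for short times, in \cite{BCM22} for any fixed time, and in \cite{DHLM} in the leapfrogging regime. Helical filaments are studied in \cite{DLM}, special symmetric solutions are constructed in \cite{DPMW1,DPMW2}, and viscous rings are analyzed in \cite{GS}. For curves of general shape there is a viscous result at small Reynolds number \cite{FV}, and there is the theorem of Jerrard and Seis \cite{JSe}, which is the closest work to ours. They \emph{assume} that at every time the vorticity is close, in the flat norm and at the scale $\eps$, to some closed curve obeying a weak curvature bound. They deduce that this curve follows the binormal flow. Whether the vorticity does remain concentrated is left open.

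Here we prove the persistence of concentration, together with the law of motion, from two bounds which say nothing about where the vorticity is located. We then give necessary and sufficient conditions for the binormal law in a large class of weak solutions.

The velocity $u$ and the vorticity $\omega=\curl u$ satisfy
\begin{equation}
\label{euler}
\partial_t u+(u\cdot\nabla)u+\nabla P=\nu\Delta u\,,\qquad \div u=0\,,
\end{equation}
\begin{equation}
\label{bs}
u(x,t)=\frac1{4\pi}\int\!\rmd x'\,\frac{\omega(x',t)\times(x-x')}{|x-x'|^3}\,,
\end{equation}
with $\nu=0$ in the case of the Euler equations. We write $\xi=\omega/|\omega|$ for the direction of the vorticity, defined where $\omega\neq0$.

We fix $T>0$, intensities $a_1,\dots,a_N>0$, and smooth closed curves $\gamma_j(s,t)$, parametrized by arc length $s\in\bb R/\ell_j\bb Z$, which solve
\begin{equation}
\label{bcf}
\partial_t\gamma_j=\frac{a_j}{4\pi}\,\partial_s\gamma_j\times\partial_s^2\gamma_j\,,\qquad t\in[0,T]\,.
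\end{equation}
We assume that they are embedded and pairwise disjoint for $t\in[0,T]$. They may be knotted or linked, and a negative intensity amounts to a change of orientation. Let $d_j(x,t)$ be the distance of $x$ from the $j$-th curve and $d=\min_jd_j$. The limiting vorticity is the vector measure $\mu(t)$, of total mass $\Lambda$, given by
\[
\int\!\varphi\cdot\rmd\mu(t)=\sum_ja_j\int_0^{\ell_j}\!\rmd s\,\varphi(\gamma_j(s,t))\cdot\partial_s\gamma_j(s,t)\,,\qquad \Lambda=\sum_ja_j\ell_j\,.
\]
For a vector measure $\lambda$ we set $\|\lambda\|_*=\sup\{\int\varphi\cdot\rmd\lambda\colon|\varphi|\le1,\ \mathrm{Lip}\,\varphi\le1\}$. The $L^q$ norm is denoted by $\|\cdot\|_q$.

Our initial data are the analogue of those of \cite{BCM22}. For some $M>0$,
\begin{gather}
\label{in1}
\supp\omega_\eps(\cdot,0)\subset\{x\colon d(x,0)\le\eps\}\,,\qquad |\omega_\eps(x,0)|\le\frac{M}{\eps^2|\log\eps|}\,,\\
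\label{in2}
\text{the circulation of $u_\eps(\cdot,0)$ around the $j$-th tube is }\frac{a_j}{|\log\eps|}\,.
\end{gather}

\begin{theorem}
\label{thm:1}
Let $u_\eps\in C([0,T];L^2)$ be a weak solution of the Euler equations with $\omega_\eps\in L^\infty(0,T;L^1)$ and initial data as in Eqs.~\eqref{in1}, \eqref{in2}. Suppose that, for all $t\in[0,T]$,
\begin{gather}
\label{amp}
|\omega_\eps(x,t)|\le\frac{M}{\eps^2|\log\eps|}\,,\\
\label{coh}
|\xi_\eps(x,t)-\xi_\eps(x',t)|\le K|x-x'|\qquad\text{whenever }\ \omega_\eps(x,t)\ne0\,,\ \omega_\eps(x',t)\ne0\,.
\end{gather}
Set $w_\eps=|\log\eps|\,\omega_\eps$. There are $\eps_0,\rho_0,C>0$, depending only on the curves, the intensities, $T$, $M$, and $K$, such that the following holds for $\eps<\eps_0$ and $t\in[0,T]$.
\begin{itemize}
\item[(1)] The vorticity is concentrated on the curves:
\[
\int\!\rmd x\,\min\{1,d(x,t)^2\}\,|w_\eps(x,t)|\le\frac C{|\log\eps|}\,.
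\]
\item[(2)] It follows the binormal flow: $\|w_\eps(t)-\mu(t)\|_*\le C|\log\eps|^{-1/2}$.
\item[(3)] The cores keep their thickness:
\[
\sum_j\int_\eps^{\rho_0}\frac{\rmd r}r\int_{d_j<\rho_0}\!\rmd x\,|w_\eps(x,t)|\;\bigg|\frac1{2r}\int_{|x'-x|<r}\!\rmd x'\,|w_\eps(x',t)|-a_j\bigg|\le C\,.
\]
\end{itemize}
\end{theorem}

\begin{remark}
\label{rem:1}
Eq.~\eqref{coh} is the oriented form of the coherence condition introduced by Constantin and Fefferman \cite{CF} and by Constantin, Fefferman, and Majda \cite{CFM} in the study of regularity. The constants $M$ and $K$ are arbitrary, and Eqs.~\eqref{amp}, \eqref{coh} by themselves are compatible with a vorticity spread over a region of size one. For any curves, Eqs.~\eqref{in1}--\eqref{coh} hold at $t=0$ if in the $j$-th tube $w_\eps$ is $a_j\eps^{-2}g(d_j/\eps)$ times the tangent at the nearest point of the curve, where $g\ge0$ is a bounded radial profile of unit mass supported in the unit disk.

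For the rings of \cite{BCM22} both bounds hold on $[0,T]$. Indeed $\omega/r$ is transported, $\xi=\pm e_\theta$, and the supports stay radially confined. Theorem \ref{thm:1} shows that, for the law of motion, nothing else in the axial symmetry is needed.
\end{remark}

\begin{remark}
\label{rem:2}
By item (3), for each $\lambda\in(1,\rho_0/\eps)$ there is a radius $r\in[\eps,\lambda\eps]$ at which the circulation seen from a typical vortex point differs from $a_j$ by at most $C/\log\lambda$. This is the three-dimensional counterpart of the concentration estimate of \cite{BCM00} and \cite[Lemma 4.1]{BCM22}.
\end{remark}

\begin{remark}
\label{rem:3}
Suppose that the solution is smooth and that its vortex lines are closed, of length at most $K$. Then Eq.~\eqref{amp} follows from Eq.~\eqref{coh}, with a larger $M$, so that the hypotheses become purely geometric. Indeed, as in \cite{DHY}, the derivative of $\log|\omega|$ along a line is $-\div\xi$, which is bounded. Hence $|\omega|$ is comparable to the length of the line divided by $\oint\rmd s/|\omega|$. This integral is conserved, and at $t=0$ it is at least $c\,\eps^2|\log\eps|$.
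\end{remark}

The second result allows for viscosity, for weak solutions, and for an arbitrary disordered motion inside the cores. Fix a Schwartz function $\eta\ge0$, with integral one and compactly supported Fourier transform, and let $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$. Given scales $\delta_\eps\in[\eps,1)$ with $\delta_\eps\to0$, we define the filtered fields
\[
\bar u_\eps=u_\eps*\eta_{\delta_\eps}\,,\qquad \bar w_\eps=|\log\eps|\curl\bar u_\eps\,.
\]
For $R>0$ we also set
\[
\mc L_R(w)=\sup_{Z\in\mc Z_R}\int\!Z\cdot w\,,\qquad \mc Z_R=\{Z\in C_c^\infty(\bb R^3;\bb R^3)\colon|Z|\le1,\ \|Z\|_{C^3}\le R\}\,.
\]
Thus $\|w\|_1-\mc L_R(w)=\inf_Z\int(1-Z\cdot\xi)|w|$ measures how far the direction $\xi$ of $w$ is, in mean square, from a field of regularity $R$.

\begin{theorem}
\label{thm:2}
Let $u_\eps$ be weak solutions of Eq.~\eqref{euler} with viscosities $0\le\nu_\eps\to0$ and initial data as in Eqs.~\eqref{in1}, \eqref{in2}. Assume that they are weakly continuous in $L^2$ and that $\|u_\eps(t)\|_2\le\|u_\eps(0)\|_2$. Suppose that
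\begin{gather}
\label{morrey}
\|\bar w_\eps(t)\|_1+\sup_{x,r}\frac1r\int_{|x'-x|<r}\!\rmd x'\,|\bar w_\eps(x',t)|\le M\qquad\forall\,t\in[0,T]\,,\\
\label{noloss}
\lim_{\eps\to0}\,|\log\eps|\int_0^T\!\rmd t\,\big(\|u_\eps(0)\|_2^2-\|\bar u_\eps(t)\|_2^2\big)=0\,.
\end{gather}
Then the following statements are equivalent.
\begin{itemize}
\item[(i)] The vorticity follows the binormal flow, with convergence of the mass:
\[
\lim_{\eps\to0}\int_0^T\!\rmd t\,\Big(\|\bar w_\eps(t)-\mu(t)\|_*+\big|\|\bar w_\eps(t)\|_1-\Lambda\big|\Big)=0\,.
\]
\item[(ii)] The vortex lines do not lengthen: $\displaystyle\lim_{\eps\to0}\int_0^T\!\rmd t\,\big(\|\bar w_\eps(t)\|_1-\Lambda\big)_+=0$.
\item[(iii)] The direction is asymptotically smooth: for some $R>0$,
\[
\lim_{\eps\to0}\int_0^T\!\rmd t\,\big(\|\bar w_\eps(t)\|_1-\mc L_R(\bar w_\eps(t))\big)=0\,.
\]
\end{itemize}
\end{theorem}

\begin{remark}
\label{rem:4}
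Eq.~\eqref{morrey} is a bound in the Morrey norm of \cite{GM}, which for a filament is comparable to its circulation. The energy is of order $|\log\eps|^{-1}$, so Eq.~\eqref{noloss} says that only a vanishing fraction of it is dissipated or found below the scale $\delta_\eps$. If the energy is conserved and $\delta_\eps=\eps$, it is enough that the enstrophy is amplified by a bounded factor. In (iii) the comparison fields are unrelated to the curves $\gamma_j$ and need no regularity in time.

For a single axisymmetric ring with $\omega_\theta\ge0$, Eq.~\eqref{morrey} is immediate. The enstrophy is controlled by the impulse and by $\|\omega_\theta/r\|_\infty$, and (ii) follows from $(\int r\omega_\theta)^2\le\int\omega_\theta\int r^2\omega_\theta$, the integrals being over the meridian half-plane. So the law of motion of \cite{BCM00} is a special case.
\end{remark}

\begin{remark}
\label{rem:5}
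Both theorems are conditional, as is that of \cite{JSe}. We do not verify their hypotheses for any family which is not axisymmetric, and so we do not settle the conjecture. For general data some hypothesis is to be expected, in view of the short-wave instability of thin rings \cite{WT}. What the theorems give for every solution is an alternative. The local induction law can fail only if the vorticity is amplified without bound, or its direction develops unbounded gradients.
\end{remark}

The proof follows \cite{BCM00} in deducing concentration from the fact that the energy is as large as the constraints permit. Without symmetry the length and the circulation of the filament are not fixed by conserved quantities. We therefore prove an upper bound for the energy which holds near the curves $\gamma_j$, with an error \emph{linear} in the relative entropy of Jerrard and Smets \cite{JSm}. The use of this entropy for the Euler equations is due to \cite{JSe}; see \cite{ELS} for its extension to general divergence-free measures. We also show that the momentum flux is that of a filament, again up to a linear error. This linearity allows us to propagate concentration and position together by one Gronwall argument. Finally, a cancellation in Constantin's formula for the stretching rate \cite{Con} shows that Eq.~\eqref{coh} prevents the vortex lines from lengthening.

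Section \ref{sec:2} derives both theorems from a stability estimate for a reduced system, which is proved in Sections \ref{sec:3} and \ref{sec:4}. Section \ref{sec:5} deals with fields having a Lipschitz direction. Appendix \ref{app:a} contains a proof of the inequality of Jerrard and Smets in the form used here.

\section{Reduction to a stability estimate}
\label{sec:2}

We put $L=|\log\eps|$. The letter $C$ and the symbol $O(\cdot)$ refer to constants which depend on the curves, the intensities, $T$, $M$ (and on $K$ or $R$ when these appear), but not on $\eps$.

Fix $\rho_0\in(0,\frac14)$ so small that, for $t\in[0,T]$, the tubes $\{d_j<4\rho_0\}$ are disjoint, the projection on the nearest point of the curve is smooth in each of them, and $8\rho_0|\partial_s^2\gamma_j|\le1$. In the $j$-th tube we write $x=\gamma_j(s_j,t)+y$ with $|y|=d_j$. We denote by $\tau_j$ and $\kappa_j$ the vectors $\partial_s\gamma_j$ and $\partial_s^2\gamma_j$ evaluated at $s_j(x,t)$. Then
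\begin{equation}
\label{grads}
\nabla s_j=\frac{\tau_j}{1-\kappa_j\cdot y}\,,\qquad \frac23\le|\nabla s_j|\le2\,.
\end{equation}
Let $\chi_j\in[0,1]$ be a smooth function of $d_j$, equal to $1$ for $d_j\le2\rho_0$ and to $0$ for $d_j\ge3\rho_0$. Following \cite{JSm}, we introduce
\[
X_j=\chi_j\,(1-d_j^2)\,\tau_j\,,\qquad X=\sum_jX_j\,.
\]
If $0\le f\le1$ and $\xi,\tau$ are unit vectors, then $1-f\tau\cdot\xi=(1-f)+f|\xi-\tau|^2/2$. Hence
\begin{equation}
\label{coer}
1-X\cdot\xi\ge\min\{1,d^2\}\,,\qquad 1-X\cdot\xi\ge\tfrac14|\xi-\tau_j|^2\quad\text{if }d_j<4\rho_0\,.
\end{equation}

Let $w\in L^1$ be divergence-free, with direction $\xi$, and let $m(x,r)=\int_{|x'-x|<r}|w|$. We define
\begin{gather*}
\mc M=\int(1-X\cdot\xi)|w|\,,\qquad F_j=\int\!X_j\cdot w-a_j\ell_j\,,\qquad G_j=\frac1{\ell_j}\int\!\chi_j\nabla s_j\cdot w-a_j\,,\\
Q=\sum_j\big(|F_j|+|G_j|\big)\,,\qquad
\mc D=\frac1L\sum_j\int_\eps^{\rho_0}\frac{\rmd r}r\int_{d_j<\rho_0}\!\rmd x\,|w(x)|\,\Big|\frac{m(x,r)}{2r}-a_j\Big|\,.
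\end{gather*}
Here $G_j$ is the error in the mean flux along the $j$-th tube, and $\mc D$ measures the thickening of the cores. We note that
\begin{equation}
\label{MF}
\mc M=\|w\|_1-\Lambda-\sum_jF_j\,,\qquad Q\le C\|w-\mu\|_*\,.
\end{equation}

The reduced system is the rescaled equation with an additional stress $\Theta$,
\begin{equation}
\label{red}
\partial_tv+\frac1L\div(v\otimes v)+\div\Theta+\nabla P=\nu\Delta v\,,\qquad\div v=0\,,\qquad w=\curl v\,.
\end{equation}

\begin{assumption}
\label{ass:1}
The field $v$ is a weak solution of Eq.~\eqref{red} on $[0,T]$, weakly continuous in $L^2$. There are $M>0$ and an integrable function $e(t)$ such that, for all $t\in[0,T]$,
\begin{gather}
\label{bounds}
\|w\|_1\le M\,,\qquad\|w\|_\infty\le M\eps^{-2}\,,\qquad m(x,r)\le Mr\quad\forall\,x,r\,,\\
\label{energy}
\|\Theta\|_1+\nu\le e(t)\,,\qquad\frac{2\pi}L\|v\|_2^2\ge\sum_ja_j^2\ell_j-e(t)\,.
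\end{gather}
\end{assumption}

\begin{theorem}
\label{thm:3}
Under Assumption \ref{ass:1}, for $\eps$ small and $t\in[0,T]$, the following estimates hold.
\begin{itemize}
\item[(1)] $\|w-\mu\|_*\le C(\sqrt{\mc M}+Q)$ and $\mc D\le C(\mc M+Q+e+L^{-1})$.
\item[(2)] $\displaystyle Q(t)\le C\Big[Q(0)+\frac1L+\int_0^T\!\rmd t'\,\big(e+(\|w\|_1-\Lambda)_+\big)\Big]$.
\item[(3)] For $R>0$ let $Q_R=Q+|\mc L_R(w)-\Lambda|$. Then
\[
Q_R(t)\le C\Big[Q_R(0)+\frac1L+\int_0^T\!\rmd t'\,\Big(e+\sqrt{\|w\|_1-\mc L_R(w)}\Big)\Big].
\]
\end{itemize}
\end{theorem}

To apply this theorem we need two more facts. The first is proved in Section \ref{sec:5}.

\begin{proposition}
\label{prop:coh}
Let $w\in L^1\cap L^\infty$ be divergence-free, and let $v$ be its Biot--Savart velocity. If the direction $\xi$ of $w$ is $K$-Lipschitz on $\{w\ne0\}$ then, with an absolute constant $C_0$,
\[
m(x,r)\le2K\|w\|_1\,r\quad\forall\,x,r\,,\qquad\bigg|\int\xi\cdot(w\cdot\nabla)v\bigg|\le C_0K^3\|w\|_1^2\,.
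\]
\end{proposition}

\begin{lemma}
\label{lem:in}
Under Eqs.~\eqref{in1}, \eqref{in2}, the fields $V=Lu_\eps(0)$ and $W=L\omega_\eps(0)$ satisfy
\[
\|W\|_1\le C\,,\qquad\|W-\mu(0)\|_*\le C\eps\,,\qquad\frac{2\pi}L\|V\|_2^2\ge\sum_ja_j^2\ell_j-\frac CL\,.
\]
\end{lemma}

\begin{proof}
The first bound is clear. For the others we work in one tube and omit the index $j$. The flux of $W$ through every normal disk is $a$. By the coarea formula, $\int g(s)\nabla s\cdot W=a\int_0^\ell g\,\rmd s$ for any continuous $g$. Given $\varphi$ as in the definition of $\|\cdot\|_*$, write $\varphi(\gamma(s))=g(s)\tau+\varphi^\perp(s)$ with $\varphi^\perp\perp\tau$. For $|y|\le\eps$,
\[
\varphi(x)=g(s)\nabla s+\nabla\big(y\cdot\varphi^\perp(s)\big)+O(\eps)\,.
\]
The gradient does not contribute to $\int\varphi\cdot W$, and the second bound follows.

The circulation of $V$ along each normal circle of radius $\rho\in(\eps,\rho_0)$ is $a$. Hence the integral of $|V|^2$ over this circle is at least $a^2/(2\pi\rho)$. The Jacobian of the tubular coordinates is $1-\kappa\cdot y\ge1-C\rho$, and integration in $\rho$ and $s$ gives the third bound.
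\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Let $v=Lu_\eps$ and $w=w_\eps$. Since $w$ is bounded in $L^1\cap L^\infty$, the velocity is bounded in $H^1\cap L^\infty$ and the energy is conserved. For the same reason the equation $L\partial_tw+(v\cdot\nabla)w=(w\cdot\nabla)v$ can be renormalized: the commutator of \cite{DL} tends to zero in $L^1$, because $\nabla v,w\in L^2$. Together with Proposition \ref{prop:coh} this gives
\begin{equation}
\label{riccati}
\Big|\frac{\rmd}{\rmd t}\|w\|_1\Big|=\frac1L\bigg|\int\xi\cdot(w\cdot\nabla)v\bigg|\le\frac{C_0K^3}L\|w\|_1^2\,.
\end{equation}
Extend $\xi(\cdot,0)$ to a $K$-Lipschitz field $Z$ on $\bb R^3$ with $|Z|\le1$. By Lemma \ref{lem:in}, $\|w(0)\|_1=\int Z\cdot w(0)\le\Lambda+C\eps$. For $\eps$ small, Eq.~\eqref{riccati} then yields
\[
\|w(t)\|_1\le\Lambda+\frac CL\qquad\forall\,t\in[0,T]\,.
\]
By Eq.~\eqref{amp}, Proposition \ref{prop:coh}, and Lemma \ref{lem:in}, Assumption \ref{ass:1} holds with $\Theta=0$, $\nu=0$, $e=C/L$, and a larger $M$. Moreover $Q(0)\le C\eps$. Item (2) of Theorem \ref{thm:3} gives $Q\le C/L$, whence $\mc M\le C/L$ by Eq.~\eqref{MF}. The three claims now follow from Eq.~\eqref{coer} and item (1) of Theorem \ref{thm:3}.
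\qed

\subsection{Proof of Theorem \ref{thm:2}}

Let $\delta=\delta_\eps$, $V=Lu_\eps$, $v=V*\eta_\delta$, and $w=\bar w_\eps$. Then Eq.~\eqref{red} holds with
\[
\Theta=L^{-1}\big((V\otimes V)*\eta_\delta-v\otimes v\big)\,.
\]
This matrix is non-negative because $\eta\ge0$. The integral of its trace is at most
\[
D_\eps(t):=L\big(\|u_\eps(0)\|_2^2-\|\bar u_\eps(t)\|_2^2\big)\,.
\]
By Lemma \ref{lem:in}, Eq.~\eqref{energy} holds with $e=C(D_\eps+\nu_\eps+L^{-1})$, and $\int_0^Te\,\rmd t\to0$ by Eq.~\eqref{noloss}. Next, $w=w*\tilde\eta_\delta$ for any Schwartz function $\tilde\eta$ whose Fourier transform equals $1$ on the support of that of $\eta$. Hence Eq.~\eqref{morrey} gives $\|w\|_\infty\le C\delta^{-2}\le C\eps^{-2}$, and Assumption \ref{ass:1} is satisfied.

Condition (iii) persists when $R$ is increased, so we may suppose that $X(\cdot,t)\in\mc Z_R$ for all $t$. By Lemma \ref{lem:in}, $\|w(0)-\mu(0)\|_*\le C\delta$. Since $\int Z\cdot\rmd\mu(0)\le\Lambda$ for $Z\in\mc Z_R$, with equality for $Z=X(\cdot,0)$, we get $Q(0)\le Q_R(0)\le C\delta$.

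Assume (ii). Then $\sup_tQ\to0$ by item (2) of Theorem \ref{thm:3}. By Eq.~\eqref{MF}, both $\mc M$ and $\|w\|_1-\Lambda$ tend to zero in $L^1(0,T)$. Item (1) then gives (i).

Assume (i). Then (iii) holds, because
\[
\|w\|_1-\mc L_R(w)\le\mc M\le\big|\|w\|_1-\Lambda\big|+C\|w-\mu\|_*\,.
\]

Assume (iii). Then $\sup_tQ_R\to0$ by item (3), and (ii) follows from the inequality $\|w\|_1-\Lambda\le\|w\|_1-\mc L_R(w)+Q_R$.
\qed

\section{The reduced system: analysis of the cores}
\label{sec:3}

In this section the time is frozen, and we prove item (1) of Theorem \ref{thm:3}. By Eq.~\eqref{bounds}, $\mc M+Q\le C$. By Eq.~\eqref{coer},
\begin{equation}
\label{far}
\int_{d\ge\rho_0}|w|\le C\mc M\,.
\end{equation}
We first show that the flux through each section of a tube is almost $a_j$.

\begin{lemma}
\label{lem:flux}
The image under $s_j$ of the signed measure $\chi_j\nabla s_j\cdot w\,\rmd x$ has a density $\Phi_j(s)$, and $|\Phi_j-a_j|\le C(\mc M+Q)$. The image $\sigma_j$ of $\chi_j|\nabla s_j||w|\,\rmd x$ is
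\[
\sigma_j=\Phi_j\,\rmd s+\beta_j\,,
\]
where $\beta_j$ is a non-negative measure of mass at most $C\mc M$.
\end{lemma}

\begin{proof}
We omit the index. Let $g$ be continuous on $\bb R/\ell\bb Z$, with mean $\bar g$, and let $h$ be a primitive of $g-\bar g$ with $|h|\le2\int|g|\,\rmd s$. The function $h$ is periodic and $\div w=0$, so that
\[
\int g(s)\,\chi\nabla s\cdot w=\bar g\int\chi\nabla s\cdot w+\int\chi\nabla(h\circ s)\cdot w=(a+G)\int g\,\rmd s-\int h(s)\,\nabla\chi\cdot w\,.
\]
By Eq.~\eqref{far} the last term is at most $C\mc M\int|g|\,\rmd s$ in absolute value. This proves the first claim. The measure $\beta$ is the image of $\chi|\nabla s|(1-\tau\cdot\xi)|w|\,\rmd x$, and its mass is bounded by means of Eq.~\eqref{coer}.
\end{proof}

The next lemma shows that, at every scale, the circulation density exceeds $a_j$ only by an amount linear in $\mc M+Q$.

\begin{lemma}
\label{lem:dens}
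For any $r\in(0,\rho_0]$,
\[
\int_{d_j<\rho_0}\!\rmd x\,|w(x)|\,\Big(\frac{m(x,r)}{2r}-a_j\Big)_+\le C(r+\mc M+Q)\,.
\]
\end{lemma}

\begin{proof}
We again omit the index. Let $x$ be at distance less than $\rho_0$ from the curve, so that $\chi=1$ on the ball of center $x$ and radius $r$. Let $k_-$ and $k_+$ be the minimum and the maximum of $|\nabla s|$ on this ball. By Eq.~\eqref{grads}, $\frac23\le k_-\le k_+\le2$ and $k_+/k_-\le1+Cr$. The function $s$ maps the ball into the arc $I$ of center $s(x)$ and length $2rk_+$. Therefore
\[
k_-\,m(x,r)\le\sigma(I)\le2rk_+\big(a+C(\mc M+Q)\big)+\beta(I)\,.
\]
Let $J_s$ be the arc of center $s$ and length $4r$. Using also $m(x,r)\le Mr$, we obtain
\[
\Big(\frac{m(x,r)}{2r}-a\Big)_+\le C(r+\mc M+Q)+C\min\Big\{1,\frac{\beta(J_{s(x)})}r\Big\}\,.
\]
It remains to integrate the last term against $|w|\,\rmd x$, whose image under $s$ is at most $\frac32\sigma$ in the region considered. Since $\Phi\le C$, Fubini's theorem gives
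\[
\int\!\min\Big\{1,\frac{\beta(J_s)}r\Big\}\,\rmd\sigma(s)\le\int\!\rmd\beta+C\int\!\rmd s\,\frac{\beta(J_s)}r\le C\mc M\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of item (1) of Theorem \ref{thm:3}]
Let $\varphi$ be as in the definition of $\|\cdot\|_*$, and put $g_j=\varphi(\gamma_j)\cdot\partial_s\gamma_j$. In the $j$-th tube,
\[
\varphi\cdot\xi=g_j(s_j)\,\nabla s_j\cdot\xi+O(d_j+|\xi-\tau_j|)\,.
\]
By Eqs.~\eqref{coer}, \eqref{far} and the Cauchy--Schwarz inequality, it follows that $\int\varphi\cdot w=\sum_j\int g_j\Phi_j\,\rmd s+O(\sqrt{\mc M})$. Lemma \ref{lem:flux} gives the first estimate.

For the second we introduce the potential
\[
U(x)=\frac1{2L}\int\!\rmd x'\,\frac{|w(x')|}{|x-x'|}=\frac1{2L}\int_0^\infty\!\rmd r\,\frac{m(x,r)}{r^2}\,.
\]
By Eq.~\eqref{bounds}, $m(x,r)\le Cr^3\eps^{-2}$ and $m(x,r)\le M$. We use these bounds for $r<\eps$ and $r>\rho_0$ respectively, and get
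\begin{equation}
\label{U}
U(x)=\frac1L\int_\eps^{\rho_0}\frac{\rmd r}r\,\frac{m(x,r)}{2r}+O(L^{-1})\,,\qquad 0\le U\le C\,.
\end{equation}
The identity $|f|=2f_+-f$ and Lemma \ref{lem:dens} now give
\begin{equation}
\label{D1}
\mc D\le C(\mc M+Q+L^{-1})+\sum_j\int_{d_j<\rho_0}(a_j-U)|w|\,.
\end{equation}
On one hand,
\[
\int_{d_j<\rho_0}|w|\le\int\!X_j\cdot w+\mc M\le a_j\ell_j+Q+\mc M\,.
\]
On the other hand, by Eq.~\eqref{energy},
\[
\int U|w|\ge\frac1{2L}\int\!\rmd x\!\int\!\rmd x'\,\frac{w(x)\cdot w(x')}{|x-x'|}=\frac{2\pi}L\|v\|_2^2\ge\sum_ja_j^2\ell_j-e\,.
\]
The region $\{d\ge\rho_0\}$ contributes at most $C\mc M$ to the left-hand side, by Eqs.~\eqref{far} and \eqref{U}. So the sum in Eq.~\eqref{D1} is at most $C(\mc M+Q)+e$, as required.
\end{proof}

We record a consequence. With
\[
b=\sum_ja_j\chi_j\,,\qquad\mc E=\mc M+Q+e+L^{-1}\,,
\]
Eqs.~\eqref{far}, \eqref{U} and the bound on $\mc D$ imply
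\begin{equation}
\label{Ub}
\int|U-b|\,|w|\le C\mc E\,.
\end{equation}

\section{The reduced system: analysis of the motion}
\label{sec:4}

Here we prove items (2) and (3) of Theorem \ref{thm:3}. Given $x,x'\in\bb R^3$, we set $z=x-x'$ and $n=z/|z|$, and a prime denotes evaluation at $x'$. The components of the two directions orthogonal to the chord are
\[
p=\xi-(n\cdot\xi)n\,,\qquad p'=\xi'-(n\cdot\xi')n\,.
\]
For a function $f(x,x')$ we write
\[
\langle f\rangle=\int\!\rmd x\!\int\!\rmd x'\,f\,\frac{|w||w'|}{|z|}\,.
\]
In particular $\langle|z|\rangle=\|w\|_1^2$, and $\langle f\rangle=2L\int fU|w|$ if $f$ depends only on $x$.

The following lemma says that if the vorticity is nearly parallel at nearby points, then most chords are nearly parallel to it. Its case $S=\mathrm{Id}$ is the classical equality of Neumann's and Weber's expressions for the inductance of closed circuits.

\begin{lemma}
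\label{lem:chord}
Let $w\in L^1\cap L^\infty$ be divergence-free. Let $S$ be a bounded field of symmetric matrices with bounded gradient, evaluated at $(x+x')/2$. Then
\begin{equation}
\label{chord}
|\langle p\cdot S\xi'\rangle|\le C\|\nabla S\|_\infty\|w\|_1^2\,,\qquad\langle|p|^2\rangle\le\tfrac12\langle|\xi-\xi'|^2\rangle\,.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $x'$, the function $x\mapsto n\cdot Sw'$ is bounded and its gradient is $O(1+|z|^{-1})$. Since $w\in L^1\cap L^\infty$, it is an admissible test function for $\div w=0$. We have $(w\cdot\nabla_x)n=|w|p/|z|$, so integration in $x'$ gives the first bound.

For $S=\mathrm{Id}$ this bound reads $\langle p\cdot p'\rangle=0$. By symmetry, therefore,
\[
2\langle|p|^2\rangle=\langle|p|^2+|p'|^2\rangle=\langle|p-p'|^2\rangle\le\langle|\xi-\xi'|^2\rangle\,.\qedhere
\]
\end{proof}

We can now extract the local induction term from the nonlinearity, without assuming that $w$ is close to a curve.

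\begin{proposition}
\label{prop:stress}
Let $w$ be as in Lemma \ref{lem:chord}, with Biot--Savart velocity $v$. For any $Y\in C_c^\infty(\bb R^3;\bb R^3)$,
\[
\bigg|\int Y\cdot(v\times w)+\frac1{8\pi}\big\langle\xi\cdot(\xi\cdot\nabla)Y\big\rangle\bigg|\le C\|Y\|_{C^2}\big(\langle|\xi-\xi'|^2\rangle+\|w\|_1^2\big)\,.
\]
\end{proposition}

\begin{proof}
We insert Eq.~\eqref{bs} and use $(w'\times z)\times w=(w\cdot w')z-(w\cdot z)w'$. In the first term we symmetrize in $x,x'$. In the second we write $z/|z|^3=-\nabla_x|z|^{-1}$ and integrate by parts. This gives
\[
\int Y\cdot(v\times w)=\frac1{4\pi}\Big\langle\frac12(\xi\cdot\xi')\,\frac{n\cdot(Y-Y')}{|z|}-\xi'\cdot(\xi\cdot\nabla)Y\Big\rangle\,.
\]
Let $S$ be the symmetric part of $\nabla Y$ at the midpoint $(x+x')/2$. By Taylor's formula and the symmetry in $x,x'$,
\[
\int Y\cdot(v\times w)=\frac1{4\pi}\Big\langle\frac12(\xi\cdot\xi')\,n\cdot Sn-\xi\cdot S\xi'\Big\rangle+O\big(\|Y\|_{C^2}\|w\|_1^2\big)\,.
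\]
Since $\xi-p=(n\cdot\xi)n$ and $\xi'-p'=(n\cdot\xi')n$, we have
\begin{align*}
(\xi\cdot\xi')\,n\cdot Sn&=(\xi-p)\cdot S(\xi'-p')+(p\cdot p')\,n\cdot Sn\\
&=\xi\cdot S\xi'-p\cdot S\xi'-p'\cdot S\xi+O(|S||p||p'|)\,.
\end{align*}
By Lemma \ref{lem:chord}, the last three terms contribute errors of the stated size. Hence the integral equals $-\frac1{8\pi}\langle\xi\cdot S\xi'\rangle$ up to such errors. Finally,
\[
\langle\xi\cdot S\xi'\rangle=\langle\xi\cdot S\xi\rangle-\tfrac12\langle(\xi-\xi')\cdot S(\xi-\xi')\rangle\,,
\]
and $\xi\cdot S\xi=\xi\cdot(\xi\cdot\nabla)Y(x)+O(\|Y\|_{C^2}|z|)$.
\end{proof}

The error term is linear in $\mc M$. Indeed, $|\xi-X|^2\le2(1-X\cdot\xi)$ and $|X-X'|^2\le C|z|$, so that by Eq.~\eqref{U}
\begin{equation}
\label{align}
\frac1L\langle|\xi-\xi'|^2\rangle\le C\int(1-X\cdot\xi)\,U|w|+\frac CL\le C(\mc M+L^{-1})\,.
\end{equation}

Let $\varphi(x,t)$ be smooth and compactly supported in $x$. Testing Eq.~\eqref{red} with $\curl\varphi$ we find
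\[
\frac{\rmd}{\rmd t}\int\varphi\cdot w=\int\partial_t\varphi\cdot w+\frac1L\int\curl\varphi\cdot(v\times w)+\int\nabla\curl\varphi:\Theta+\nu\int\Delta\varphi\cdot w\,.
\]
We apply Proposition \ref{prop:stress} and Eqs.~\eqref{energy}, \eqref{Ub}, \eqref{align}. For almost every $t$ we obtain
\begin{equation}
\label{master}
\frac{\rmd}{\rmd t}\int\varphi\cdot w=\int\Big[\partial_t\varphi\cdot\xi-\frac b{4\pi}\,\xi\cdot(\xi\cdot\nabla)\curl\varphi\Big]|w|+O\big(\|\varphi\|_{C^3}\,\mc E\big)\,,
\end{equation}
where the norm of $\varphi$ refers to the space variables. Up to the last term, this is the weak form of the binormal flow.

The next inequality is due to Jerrard and Smets \cite{JSm}. We prove it for our choice of $X_j$ in Appendix \ref{app:a}.

\begin{lemma}
\label{lem:JS}
For any $x\in\bb R^3$, $t\in[0,T]$, and any unit vector $\xi$,
\[
\Big|\partial_tX_j\cdot\xi-\frac b{4\pi}\,\xi\cdot(\xi\cdot\nabla)\curl X_j\Big|\le C(1-X\cdot\xi)\,.
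\]
\end{lemma}

\begin{proof}[Proof of item (2) of Theorem \ref{thm:3}]
Eq.~\eqref{master} with $\varphi=X_j$ and Lemma \ref{lem:JS} give $|\dot F_j|\le C\mc E$. For $\varphi=\chi_j\nabla s_j$ we have
\[
\curl\varphi=\nabla\chi_j\times\nabla s_j\,,\qquad\partial_t\varphi=\partial_t\chi_j\nabla s_j-\partial_ts_j\nabla\chi_j+\nabla(\chi_j\partial_ts_j)\,.
\]
The function $\partial_ts_j$ is single-valued, so the last term does not contribute to $\int\partial_t\varphi\cdot w$. All the other terms are supported in $\{d\ge\rho_0\}$. By Eq.~\eqref{far}, $|\dot G_j|\le C\mc E$. Thus
\begin{equation}
\label{Qdot}
Q(t)\le Q(0)+C\int_0^t\!\rmd t'\,\mc E\,.
\end{equation}
By Eq.~\eqref{MF}, $\mc E\le2Q+(\|w\|_1-\Lambda)_++e+L^{-1}$. Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of item (3) of Theorem \ref{thm:3}]
Let $Z\in\mc Z_R$ be independent of time, and put
\[
Y=\curl Z\,,\qquad\vartheta_Z=\|w\|_1-\int Z\cdot w=\int(1-Z\cdot\xi)|w|\,.
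\]
We claim that, for almost every $t$,
\begin{equation}
\label{Zdot}
\Big|\frac{\rmd}{\rmd t}\int Z\cdot w\Big|\le C\big(\mc E+\sqrt{\vartheta_Z}\big)\,.
\end{equation}
By Eq.~\eqref{master} it suffices to estimate $\int b\,\xi\cdot(w\cdot\nabla)Y$. Since $|\xi-Z|^2\le2(1-Z\cdot\xi)$, replacing $\xi$ by $Z$ costs $O(\sqrt{\vartheta_Z})$. We do this, integrate by parts, and do it once more:
\begin{align*}
\int b\,\xi\cdot(w\cdot\nabla)Y&=-\int b\,Y\cdot(w\cdot\nabla)Z-\int(w\cdot\nabla b)\,Y\cdot Z+O\big(\sqrt{\vartheta_Z}\big)\\
&=-\int b\,Y\cdot(Z\cdot\nabla)Z\,|w|+O\big(\mc M+\sqrt{\vartheta_Z}\big)\,.
\end{align*}
In the last step we also used that $\nabla b$ is supported in $\{d\ge\rho_0\}$.

Now $(Z\cdot\nabla)Z=\frac12\nabla|Z|^2-Z\times Y$, so that $Y\cdot(Z\cdot\nabla)Z=\frac12Y\cdot\nabla|Z|^2$. The function $1-|Z|^2$ is non-negative and has bounded second derivatives. Hence
\[
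\big|\nabla|Z|^2\big|^2\le C(1-|Z|^2)\le2C(1-Z\cdot\xi)\,,
\]
and Eq.~\eqref{Zdot} follows by the Cauchy--Schwarz inequality.

Let $(Z_i)$ be a sequence in $\mc Z_R$ which is dense for the uniform norm, and let $f_k=\max_{i\le k}\int Z_i\cdot w$. This function of time is absolutely continuous. At almost every $t$ its derivative is that of one of the integrals attaining the maximum. Therefore $|\dot f_k|\le C(\mc E+\sqrt{\|w\|_1-f_k})$. We integrate in time and let $k\to\infty$, so that $f_k\uparrow\mc L_R(w)$. With $\vartheta=\|w\|_1-\mc L_R(w)$, and adding Eq.~\eqref{Qdot}, we get
\[
Q_R(t)\le Q_R(0)+C\int_0^t\!\rmd t'\,\big(\mc E+\sqrt\vartheta\big)\,.
\]
By Eq.~\eqref{MF}, $\mc M\le\vartheta+Q_R\le C\sqrt\vartheta+Q_R$. We conclude again by Gronwall's lemma.
\end{proof}

\section{Vorticity with a Lipschitz direction}
\label{sec:5}

This section contains the proof of Proposition \ref{prop:coh}. We keep the notation of Section \ref{sec:4}. The hypothesis and the bound $|\xi-\xi'|\le2$ give
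\begin{equation}
\label{lip}
|\xi-\xi'|\le K|z|\,,\qquad|\xi-\xi'|^2\le2K|z|\,.
\end{equation}

We begin with the bound on $m$, which is a variant of the monotonicity formula for varifolds. Fix $x'$ with $w(x')\ne0$ and $r\le1/K$. We test $\div w=0$ with the bounded Lipschitz function
\[
\psi(x)=\frac{\xi'\cdot z}{\max\{|z|,r\}}\,.
\]
For $|z|<r$ we have
\[
\xi\cdot\nabla\psi=\frac{\xi\cdot\xi'}r=\frac1r\Big(1-\frac12|\xi-\xi'|^2\Big)\ge\frac1{2r}\,.
\]
For $|z|>r$ we have
\[
\xi\cdot\nabla\psi=\frac{p\cdot p'}{|z|}\ge-\frac{|p-p'|^2}{4|z|}\ge-\frac K2\,.
\]
Hence $m(x',r)\le K\|w\|_1r$, and this is trivially true for $r>1/K$ as well. Any ball of radius $r$ which meets $\{w\ne0\}$ is contained in a ball of radius $2r$ centered in this set. The first claim follows.

For the second claim we start from Constantin's formula \cite{Con}. Differentiating Eq.~\eqref{bs} one finds, for almost every $x$ with $w(x)\ne0$,
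\[
\xi\cdot(\xi\cdot\nabla)v=\frac3{4\pi}\int\!\rmd x'\,(n\cdot\xi)\det(n,\xi',\xi)\,\frac{|w'|}{|z|^3}\,.
\]
Here
\[
|\det(n,\xi',\xi)|=|(\xi'-\xi)\cdot(\xi\times n)|\le|p|\,|\xi-\xi'|\,.
\]
So the integral converges absolutely, also after integration against $|w|\,\rmd x$. The exchange of $x$ and $x'$ leaves the determinant unchanged and turns $n\cdot\xi$ into $-n\cdot\xi'$. Therefore
\[
\int\xi\cdot(w\cdot\nabla)v=\frac3{8\pi}\Big\langle\frac{n\cdot(\xi-\xi')\,\det(n,\xi',\xi)}{|z|^2}\Big\rangle\,.
\]
We split $n$ into its components orthogonal and parallel to $\xi$. The former has length $|p|$, and $\xi\cdot(\xi-\xi')=\frac12|\xi-\xi'|^2$. Thus
\[
|n\cdot(\xi-\xi')|\le|p|\,|\xi-\xi'|+\tfrac12|\xi-\xi'|^2\,.
\]
By Eqs.~\eqref{chord} and \eqref{lip} we conclude that
\[
\bigg|\int\xi\cdot(w\cdot\nabla)v\bigg|\le\frac{3K^2}{8\pi}\Big\langle|p|^2+\frac12|p|\,|\xi-\xi'|\Big\rangle\le K^2\langle|\xi-\xi'|^2\rangle\le2K^3\|w\|_1^2\,.
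\]
This completes the proof.
\qed

Without the chord estimate, Eq.~\eqref{chord}, one would only bound $\langle|p|^2\rangle$ by $\langle1\rangle$, which is of order $L$. This loss would exactly cancel the small factor in Eq.~\eqref{riccati}.

\appendix

\section{Proof of Lemma \ref{lem:JS}}
\label{app:a}

The left-hand side is bounded, and it vanishes outside the $j$-th tube. By Eq.~\eqref{coer} it is therefore enough to consider the region $d_j<2\rho_0$, where $b=a_j$ and $X_j=(1-|y|^2)\tau_j$. There we have to show that the left-hand side is $O(q^2)$, with
\[
\zeta=\xi-\tau_j\,,\qquad q=|y|+|\zeta|\,.
\]
We omit the index $j$ and note that $\tau\cdot\zeta=-|\zeta|^2/2$.

Put $c=a/4\pi$ and $B=\tau\times\kappa$. By Eq.~\eqref{bcf}, $\partial_t\gamma=cB$ and $\partial_t\partial_s\gamma=cB_s$, where $B_s=\tau\times\partial_s^3\gamma$. Both $B$ and $B_s$ are orthogonal to $\tau$. Differentiating the relation $y\cdot\tau=0$ in time at fixed $x$, we get $\partial_ts=O(|y|)$. Moreover $\partial_t|y|^2=-2c\,y\cdot B$. Hence
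\[
\partial_tX_j=2c(y\cdot B)\tau+(1-|y|^2)(cB_s+\kappa\,\partial_ts)\,,
\]
and, since $\kappa\perp\tau$,
\begin{equation}
\label{A1}
\partial_tX_j\cdot\xi=c\,(2y\cdot B+B_s\cdot\zeta)+O(q^2)\,.
\end{equation}

Next, $\nabla|y|^2=2y$ and Eq.~\eqref{grads} give
\[
\curl X_j=hB+2\tau\times y\,,\qquad h=\frac{1-|y|^2}{1-\kappa\cdot y}\,.
\]
We have $(\xi\cdot\nabla)y=\xi-(\xi\cdot\nabla s)\tau$, so that $\tau\times(\xi\cdot\nabla)y$ is orthogonal to $\xi$. Therefore
\[
\xi\cdot(\xi\cdot\nabla)\curl X_j=(\xi\cdot\nabla h)\,B\cdot\zeta+(\xi\cdot\nabla s)\big[h\,B_s\cdot\zeta+2(\kappa\times y)\cdot\xi\big]\,.
\]
As $h=1$ on the curve, $\xi\cdot\nabla h=O(q)$. Also $h=1+O(q)$, $\xi\cdot\nabla s=1+O(q)$, and $(\kappa\times y)\cdot\tau=y\cdot B$. It follows that
\[
\xi\cdot(\xi\cdot\nabla)\curl X_j=B_s\cdot\zeta+2y\cdot B+O(q^2)\,.
\]
Comparison with Eq.~\eqref{A1} proves the lemma.
\qed

\end{document}
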